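\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tk}{\tilde{\kappa}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The polymology of Grassmannians via characteristic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mc{E}$ be a deformed tangent bundle on the Grassmannian $G(k,n)$. Guo, Lu and Sharpe found generators and relations for the ring $\bigoplus H^q(\wedge^p\mc{E}^*)$ when $\mc{E}$ is generic. We give a short proof of their theorem, in which the generators are characteristic classes of the extension defining $\mc{E}$ and the relations are a Whitney formula. The proof applies to every deformed tangent bundle, so the genericity hypothesis can be dropped.
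\end{abstract}

\maketitle

\section*{Introduction}

Let $\mc{E}$ be a vector bundle on a smooth complex projective variety $X$. Cup and wedge products make $\bigoplus_{p,q}H^q(X,\wedge^p\mc{E}^*)$ into a ring, the polymology of $\mc{E}$. For $\mc{E}=T_X$ this is the cohomology ring of $X$. For deformations of $T_X$ it is the classical limit of quantum sheaf cohomology, a theory that goes back to Katz and Sharpe \cite{KS}.

Donagi, Guffin, Katz and Sharpe \cite{DGKS} determined the polymology of deformed tangent bundles on toric varieties. Guo, Lu and Sharpe \cite{GLS} determined it for generic deformed tangent bundles on Grassmannians. Physical derivations of their relations, with quantum corrections, appear in \cite{GLSq,Guo}, but \cite{GLS} contains the only earlier mathematical proof known to us. That proof analyzes a Koszul resolution of $\wedge^r\mc{E}^*$ by means of Schur complexes and the Borel--Weil--Bott theorem. It then finds the relations by comparing different Grassmannians and interpolating from special deformations, and it concludes by semicontinuity.

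Here we work on one Grassmannian and use no resolution. Following Atiyah's construction of Chern classes \cite{At}, we evaluate invariant polynomials on the class of the extension that defines $\mc{E}$. Two observations then determine the ring. First, all the bundles $\mc{E}^*$, including the cotangent bundle, are corank one subbundles of a single bundle $\mc{F}$. This gives the dimension and the generators. Second, the extension class lifts to the bundle of endomorphisms of $\C^n$ that preserve the tautological subbundle. The relations then say that the determinant of a block triangular matrix is the product of the determinants of its diagonal blocks, as in the usual Chern--Weil proof of the Whitney formula. The facts we quote are classical and do not involve deformations. No result of \cite{GLS} is assumed.

Section \ref{sec:setup} fixes notation, and Section \ref{sec:char} constructs the characteristic classes. In Section \ref{sec:quot} we show that they generate the polymology. In Section \ref{sec:rel} we find their relations and obtain the main result, Theorem \ref{result}. Section \ref{sec:concl} records what this says about non-generic deformations. Appendix \ref{app}, which the proof does not use, checks that our bundles and generators are those of \cite{GLS}.

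\section{The deformed tangent bundles}\label{sec:setup}

Let $V=\C^n$ and $X=G(k,V)$, with $1<k<n-1$ as in \cite{GLS}. Write $\mc{V}$ for the trivial bundle with fiber $V$, $\iota:\mc{S}\to\mc{V}$ for the tautological subbundle, and $\mc{Q}$ for the quotient. The symbols $\Hom$ and $\End$, applied to bundles, denote bundles. Cohomology is computed by \v{C}ech cochains on a fixed affine open cover $\{U_i\}$ of $X$.

For $B\in\End V$, define
\begin{align*}
g_B&:\End\mc{S}\to\Hom(\mc{S},\mc{V}), & g_B(\sigma)&=\iota\sigma+(\tr\sigma)B\iota,\\
f_B&:\Hom(\mc{V},\mc{S})\to\End\mc{S}, & f_B(c)&=c\iota+\tr(cB\iota)\,1_{\mc{S}}.
\end{align*}
We identify $(\End\mc{S})^*=\End\mc{S}$ and $\Hom(\mc{S},\mc{V})^*=\Hom(\mc{V},\mc{S})$ by the trace pairings. Then $f_B$ is the transpose of $g_B$.

\begin{defn}
The matrix $B$ is \emph{nondegenerate} if $g_B$ is injective on every fiber. In that case $\mc{E}=\mc{E}_B=\operatorname{coker}g_B$ is a \emph{deformed tangent bundle}. Its \emph{polymology} is $H^*_{\mc{E}}(X)=\bigoplus_{p,q}H^q(\wedge^p\mc{E}^*)$, with multiplication given by the cup product followed by the wedge product.
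\end{defn}

The nondegenerate matrices form a Zariski open set containing $0$, and $\mc{E}_0=\Hom(\mc{S},\mc{Q})=T_X$. From now on $B$ is nondegenerate, so we have an exact sequence
\begin{equation}\label{seq:E}
0\to\mc{E}^*\to\Hom(\mc{V},\mc{S})\xrightarrow{f_B}\End\mc{S}\to0.
\end{equation}

Let $\Lambda$ be the graded ring of symmetric polynomials in $x_1,\dots,x_k$. Viewing the $x_a$ as the eigenvalues of a $k\times k$ matrix $\sigma$, we regard its elements as conjugation invariant polynomials in $\sigma$, and hence as functions on $\End\mc{S}$. Define $\kappa_{(r)},\tk_{(r)}\in\Lambda$ by
\begin{equation}\label{eq:gen}
\sum_{r\ge0}\kappa_{(r)}z^r=\frac{1}{\det(1-z\sigma)},\qquad
\sum_{r\ge0}\tk_{(r)}z^r=\frac{\det(1+z(\tr\sigma)B)}{\det(1-z\sigma)}.
\end{equation}
Thus $\kappa_{(r)}$ is the complete symmetric polynomial of degree $r$, and $\kappa_{(1)}=\tr\sigma$. If $\det(1+zB)=\sum I_iz^i$, then
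\[
\tk_{(r)}=\sum_{i=0}^{\min\{r,n\}}I_i\,\kappa_{(r-i)}\,\kappa_{(1)}^i ,
\]
which is the definition in \cite{GLS}. Put $D_m=\det(\kappa_{(1+j-i)})_{1\le i,j\le m}$, where $\kappa_{(0)}=1$ and $\kappa_{(r)}=0$ for $r<0$. This determinant expresses the $m$th elementary symmetric function through the complete ones \cite[I.2--I.3]{Mac}, so
\begin{equation}\label{eq:Lambda}
\Lambda=\C[D_1,\dots,D_k]=\C[\kappa_{(1)},\kappa_{(2)},\dots]/\langle D_{k+1},D_{k+2},\dots\rangle .
\end{equation}

\section{The characteristic classes}\label{sec:char}

\subsection{Evaluating polynomials on a cohomology class}

For a vector bundle $\mc{W}$, write $H(\mc{W})$ for the graded ring $\bigoplus_pH^p(\wedge^p\mc{W})$. Let $\mc{N}$ be a second bundle, let $a\in H^1(\mc{W}\otimes\mc{N})$, and let $P\in H^0(\Sym^r\mc{N}^*)$ be a polynomial function of degree $r$ on $\mc{N}$. Choose an $r$-linear form $T$ on $\mc{N}$ with $T(\nu,\dots,\nu)=P(\nu)$, for instance the symmetric one. Define $P(a)\in H^r(\wedge^r\mc{W})$ to be the image of $a^{\cup r}\in H^r((\mc{W}\otimes\mc{N})^{\otimes r})$ under
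\[
(w_1\otimes\nu_1)\otimes\dots\otimes(w_r\otimes\nu_r)\mapsto T(\nu_1,\dots,\nu_r)\,w_1\wedge\dots\wedge w_r .
\]

\begin{lem}\label{lem:eval}
The class $P(a)$ is independent of $T$, and $P\mapsto P(a)$ defines a homomorphism of graded rings. For bundle maps $\varphi:\mc{W}\to\mc{W}'$ and $\psi:\mc{N}\to\mc{N}'$, and a polynomial function $R$ on $\mc{N}'$, we have
\[
\varphi_*(P(a))=P(\varphi_*a),\qquad R(\psi_*a)=(R\circ\psi)(a).
\]
\end{lem}

\begin{proof}
Exchanging two factors of $(\mc{W}\otimes\mc{N})^{\otimes r}$ changes the sign of $a^{\cup r}$, because $a$ has degree one. It also changes the sign of $w_1\wedge\dots\wedge w_r$. Hence $P(a)$ is unchanged when the arguments of $T$ are permuted. It therefore depends only on the symmetrization of $T$, which is determined by $P$. Multiplicativity follows by using $T\otimes T'$ for a product $PP'$. The two formulas express the naturality of the cup product.
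\end{proof}

Choose splittings $s_i:\End\mc{S}\to\Hom(\mc{V},\mc{S})$ of $f_B$ over $U_i$. The extension class of \eqref{seq:E} is
\[
\alpha_B=[s_j-s_i]\in H^1(\Hom(\End\mc{S},\mc{E}^*))=H^1(\mc{E}^*\otimes\End\mc{S}).
\]

\begin{defn}
The \emph{characteristic map} is the homomorphism of graded rings
\[
\Delta_B:\Lambda\to H(\mc{E}^*),\qquad P\mapsto P(\alpha_B).
\]
\end{defn}

\subsection{The case $B=0$}

We quote two classical facts.

\begin{enumerate}
\item[(a)] On $X=G(k,n)$ we have $H^q(\Omega^p)=0$ for $p\ne q$. The ring $H(\Omega)\cong H^*(X,\C)$ has dimension $\binom nk$ and is generated by the Chern classes of $\mc{S}$. See \cite[\S1.5 and \S3.3]{GH}.
\item[(b)] Let $\nabla_i$ be local holomorphic connections on a holomorphic vector bundle over a compact K\"ahler manifold. The $m$th elementary invariant polynomial, evaluated on the Atiyah class $[\nabla_j-\nabla_i]$, is a nonzero constant times the $m$th Chern class of the bundle \cite{At}.
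\end{enumerate}

\begin{lem}\label{lem:B0}
The map $\Delta_0$ is surjective.
\end{lem}

\begin{proof}
Choose projections $\pi_i:\mc{V}\to\mc{S}$ over $U_i$. They give splittings $s_i(\sigma)=\sigma\pi_i$ of $f_0$ and connections $\nabla_i=\pi_i\circ d\circ\iota$ on $\mc{S}$. Viewed as $\End\mc{S}$-valued one-forms, both $s_j-s_i$ and $\nabla_j-\nabla_i$ send a tangent vector $\xi\in\Hom(\mc{S},\mc{Q})$ to $(\pi_j-\pi_i)\xi$. So $\alpha_0$ is the Atiyah class of $\mc{S}$, and (a) and (b) apply.
\end{proof}

\section{The generators of the polymology}\label{sec:quot}

\begin{thm}\label{thm:quot}
We have $H^q(\wedge^p\mc{E}^*)=0$ for $p\neq q$, and $h^p(\wedge^p\mc{E}^*)=h^p(\Omega^p)$. Hence $H^*_{\mc{E}}(X)=H(\mc{E}^*)$ has dimension $\binom nk$. Moreover, $\Delta_B$ is surjective.
\end{thm}

\begin{proof}
The map $f_B-f_0$ takes values in the scalars $\mc{O}\cdot1_{\mc{S}}$. Therefore the bundle
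\[
\mc{F}=f_B^{-1}(\mc{O}\cdot 1_{\mc{S}})=\{c\in\Hom(\mc{V},\mc{S}) : c\iota\text{ is scalar}\}
\]
does not depend on $B$. From \eqref{seq:E} we get $0\to\mc{E}^*\to\mc{F}\xrightarrow{f_B}\mc{O}\to0$, and so exact sequences
\begin{equation}\label{seq:F}
0\to\wedge^p\mc{E}^*\to\wedge^p\mc{F}\to\wedge^{p-1}\mc{E}^*\to0,
\end{equation}
in which the surjection is contraction with $f_B$.

\smallskip
\textit{1. The dimensions.}
By \eqref{seq:F} for $B=0$ and fact (a), $H^q(\wedge^p\mc{F})=0$ unless $q\in\{p-1,p\}$. So for any nondegenerate $B$, the connecting map
\[
\delta:H^{q-1}(\wedge^{p-1}\mc{E}^*)\to H^q(\wedge^p\mc{E}^*)
\]
is surjective when $q>p$ and injective when $q<p$. Now $\wedge^p\mc{E}^*=0$ for $p<0$ and for large $p$. Ascending induction on $p$ gives the vanishing for $q>p$, and descending induction gives it for $q<p$. Since
\[
\chi(\wedge^p\mc{E}^*)=\chi(\wedge^p\mc{F})-\chi(\wedge^{p-1}\mc{E}^*),
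\]
induction also shows that $h^p(\wedge^p\mc{E}^*)=(-1)^p\chi(\wedge^p\mc{E}^*)$ is independent of $B$.

\smallskip
\textit{2. Reduction modulo $\kappa_{(1)}$.}
The sections $u_i=s_i(1_{\mc{S}})$ of $\mc{F}$ lift $1\in\mc{O}$, and the cocycle $u_j-u_i$ represents $\tau=\Delta_B(\kappa_{(1)})$. A cocycle $\omega_{i_0i_1\dots}$ with values in $\wedge^{p-1}\mc{E}^*$ lifts in \eqref{seq:F} to the cochain $u_{i_0}\wedge\omega_{i_0i_1\dots}$, whose coboundary is $(u_{i_1}-u_{i_0})\wedge\omega_{i_1i_2\dots}$. Thus $\delta$ is multiplication by $\tau$. Because $H^p(\wedge^{p-1}\mc{E}^*)=0$, we obtain an exact sequence
\begin{equation}\label{seq:tau}
H(\mc{E}^*)\xrightarrow{\ \tau\ }H(\mc{E}^*)\xrightarrow{\ \rho_B\ }H(\mc{F})\to0,
\end{equation}
where $\rho_B$ is induced by the inclusion $\mc{E}^*\subset\mc{F}$.

\smallskip
\textit{3. Surjectivity.}
Let $s_i^0$ be local splittings of $f_0$. The map $f_0(s_i-s_i^0)=(f_0-f_B)s_i$ takes scalar values, so $s_i-s_i^0$ takes values in $\mc{F}$. Hence $\alpha_B$ and $\alpha_0$ have the same image in $H^1(\mc{F}\otimes\End\mc{S})$, and Lemma \ref{lem:eval} gives
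\[
\rho_B\circ\Delta_B=\rho_0\circ\Delta_0 .
\]
The right side is surjective, by Lemma \ref{lem:B0} and \eqref{seq:tau} for $B=0$. By \eqref{seq:tau} it follows that
\[
H(\mc{E}^*)=\Delta_B(\Lambda)+\tau H(\mc{E}^*).
\]
As $\tau$ has degree one and lies in the subring $\Delta_B(\Lambda)$, induction on the degree gives $H(\mc{E}^*)=\Delta_B(\Lambda)$.
\end{proof}

\section{The relations of the polymology}\label{sec:rel}

\subsection{The Whitney formula}

\begin{thm}\label{thm:rel}
We have $\Delta_B(\tk_{(r)})=0$ for every $r>n-k$.
\end{thm}

\begin{proof}
Put $\mc{N}=\End\mc{S}\oplus\End\mc{V}$ and consider the exact sequence
\[
0\to\mc{P}\xrightarrow{\ \eta\ }\mc{N}\xrightarrow{\ \mu\ }\Hom(\mc{S},\mc{V})\to0,
\qquad \mu(\sigma,M)=\iota\sigma-M\iota .
\]
The kernel $\mc{P}$ consists of the pairs $(\sigma,M)$ such that $M$ preserves $\mc{S}$ and restricts to $\sigma$. Define polynomial functions $R_r$ on $\mc{N}$ by
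\[
\sum_{r\geq 0}R_r(\sigma,M)z^r=\frac{\det(1-zM)}{\det(1-z\sigma)} .
\]
On $\mc{P}$ this ratio is the determinant of $1-zM$ acting on $\mc{Q}$, a polynomial in $z$ of degree at most $n-k$. So $R_r\circ\eta=0$ for $r>n-k$.

Define $\psi:\End\mc{S}\to\mc{N}$ by $\psi(\sigma)=(\sigma,-(\tr\sigma)B)$. Then $\mu\circ\psi=g_B$, and $R_r\circ\psi=\tk_{(r)}$ by \eqref{eq:gen}. The class $(g_B)_*\alpha_B$ vanishes: it is represented by $(s_j-s_i)f_B$, which is the coboundary of the cochain of maps $s_if_B-1:\Hom(\mc{V},\mc{S})\to\mc{E}^*$. Hence $\mu_*(\psi_*\alpha_B)=0$, and by exactness $\psi_*\alpha_B=\eta_*\beta$ for some $\beta\in H^1(\mc{E}^*\otimes\mc{P})$. For $r>n-k$, Lemma \ref{lem:eval} now gives
\[
\tk_{(r)}(\alpha_B)=R_r(\psi_*\alpha_B)=R_r(\eta_*\beta)=(R_r\circ\eta)(\beta)=0 .\qedhere
\]
\end{proof}

\subsection{The dimension count}

We use a standard fact from commutative algebra \cite[\S3]{St}. Consider a polynomial ring on $k$ generators of positive degrees $a_1,\dots,a_k$. If $k$ homogeneous elements of positive degrees $d_1,\dots,d_k$ vanish simultaneously only at the origin, then they form a regular sequence. The quotient has Hilbert series $\prod(1-z^{d_i})/(1-z^{a_i})$, so its vector space dimension is $\prod d_i/a_i$.

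\begin{lem}\label{lem:count}
The elements $\tk_{(n-k+1)},\dots,\tk_{(n)}$ form a regular sequence in $\Lambda$, and the quotient by them has dimension $\binom nk$.
\end{lem}

\begin{proof}
The generators $D_1,\dots,D_k$ of $\Lambda$ have degrees $1,\dots,k$, and every value of $(D_1,\dots,D_k)$ is attained at some $x\in\C^k$. So it suffices to show that a common zero $x\in\C^k$ of the given elements is $0$.

Put $t=\sum x_a$. By \eqref{eq:gen}, the identity
\[
\det(1+ztB)=\prod_{a=1}^k(1-zx_a)\cdot\sum_{r=0}^{n-k}\tk_{(r)}(x)z^r
\]
holds modulo $z^{n+1}$. Both sides have degree at most $n$, so it holds exactly. Setting $z=1/w$ and multiplying by $w^n$, we see that $\prod(w-x_a)$ divides $\det(w+tB)$. We can therefore order the eigenvalues $\lambda_1,\dots,\lambda_n$ of $B$ so that $x_a=-t\lambda_a$ for $a\le k$. Summing over $a$ gives
\[
t\,(1+\lambda_1+\dots+\lambda_k)=0 .
\]
Triangularizing $B$ with its eigenvalues in this order yields an invariant $k$-plane $S$ with $\tr(B|_S)=\lambda_1+\dots+\lambda_k$. If this trace were $-1$, then $\sigma=-B|_S$ would satisfy $\tr\sigma=1$ and $g_B(\sigma)=0$, contrary to nondegeneracy.\footnote{This is one direction of the description of the degenerate locus in \cite[\S3]{GLS}.} Hence $t=0$, and so $x=0$.
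\end{proof}

\subsection{The result}

For generic $B$, the following presentation is the main theorem of \cite{GLS}, stated there at the end of \S6.

\begin{thm}\label{result}
For every deformed tangent bundle $\mc{E}=\mc{E}_B$ on $X=G(k,n)$, the groups $H^q(\wedge^p\mc{E}^*)$ with $p\ne q$ vanish, and $\Delta_B$ induces an isomorphism of graded rings
\begin{align*}
H^*_{\mc{E}}(X)&\cong\Lambda/\langle\tk_{(r)}:r>n-k\rangle\\
&=\C[\kappa_{(1)},\kappa_{(2)},\dots]/\langle D_{k+1},D_{k+2},\dots,\tk_{(n-k+1)},\tk_{(n-k+2)},\dots\rangle .
\end{align*}
The ideal of relations in $\Lambda$ is generated by the regular sequence $\tk_{(n-k+1)},\dots,\tk_{(n)}$.
\end{thm}

\begin{proof}
Theorems \ref{thm:quot} and \ref{thm:rel} give the vanishing and the surjections
\[
\Lambda/\langle\tk_{(n-k+1)},\dots,\tk_{(n)}\rangle\twoheadrightarrow
\Lambda/\langle\tk_{(r)}:r>n-k\rangle\twoheadrightarrow H^*_{\mc{E}}(X).
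\]
The two outer rings have dimension $\binom nk$, by Lemma \ref{lem:count} and Theorem \ref{thm:quot}. So both maps are isomorphisms. The second presentation follows from \eqref{eq:Lambda}.
\end{proof}

\section{Conclusions}\label{sec:concl}

The presentation found by Guo, Lu and Sharpe holds whenever the deformed tangent bundle is defined. In \cite[\S7]{GLS} and \cite[\S3.2]{GLSq} they allow for further loci of matrices $B$ along which the cohomology jumps or the relations $\tk_{(r)}$ do not suffice. By Theorems \ref{thm:quot} and \ref{result}, neither happens at a nondegenerate $B$. Our argument concerns only the classical ring, and does not address their conjecture on quantum corrections.

\appendix

\section{Comparison of conventions}\label{app}

\subsection{The bundles}

In \cite{GLS} a deformed tangent bundle is first defined as the cokernel of an arbitrary fiberwise injective map $g:\End\mc{S}\to\Hom(\mc{S},\mc{V})$, and the form $g_B$ is introduced in \S3 there. No bundles are lost by using this form.

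Indeed, in a frame $\phi:\C^k\hookrightarrow V$ of $\mc{S}$, the map $g$ is a regular function $G(\phi,\sigma)\in\Hom(\C^k,V)$, linear in $\sigma$, with $G(\phi h,h^{-1}\sigma h)=G(\phi,\sigma)h$ for $h\in GL_k$. The non-injective $\phi$ have codimension $n-k+1\ge2$, so $G$ is a polynomial. Taking $h$ scalar shows that it is linear in $\phi$. The $GL_k$-invariants of $(\C^k)^{\otimes2}\otimes(\C^{k*})^{\otimes2}$ are spanned by the two contractions, so
\[
G(\phi,\sigma)=A\phi\sigma+(\tr\sigma)B\phi\qquad\text{for some }A,B\in\End V.
\]
Suppose $Av=0$ with $v\neq0$. At a plane containing $v$, the map $g$ would kill a nilpotent $\sigma$ with image $\C v$, and such a $\sigma$ exists because $k>1$. So $A$ is invertible, and $\operatorname{coker}g\cong\mc{E}_{A^{-1}B}$.

\subsection{The generators}

Put $\mc{W}=\Hom(\mc{V},\mc{S})$ and $\mc{U}=\End\mc{S}=\mc{U}^*$. In \cite{GLS}, $\kappa_{(r)}$ is the section of $\Sym^r\mc{U}$ given by the identity of $\Sym^r\mc{S}$. As a function on $\mc{U}$ it is $\sigma\mapsto\tr(\Sym^r\sigma)$, in agreement with \eqref{eq:gen}. It is mapped to $H^r(\wedge^r\mc{E}^*)$ by the iterated connecting map of the Koszul sequence
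\[
0\to\wedge^r\mc{E}^*\to\wedge^r\mc{W}\xrightarrow{\partial}\wedge^{r-1}\mc{W}\otimes\mc{U}\xrightarrow{\partial}\dots\xrightarrow{\partial}\Sym^r\mc{U}\to0,
\]
where
\[
\partial(w_0\wedge\dots\wedge w_m\otimes y)=\sum_j(-1)^jw_0\wedge\dots\wedge\widehat{w_j}\wedge\dots\wedge w_m\otimes f_B(w_j)y .
\]
We check that this connecting map is $\Delta_B$. The toric counterpart of this statement is in \cite[\S3.2]{DGKS}.

Let $P\in\Lambda$ have degree $r\geq1$, and let $T\in H^0(\mc{U}^{\otimes r})$ be its symmetric multilinear form. For $0\le m<r$, let $\theta^m_{i_0\dots i_m}$ be the image of $(s_{i_0}\otimes\dots\otimes s_{i_m}\otimes1\otimes\dots\otimes1)T$ in $\wedge^{m+1}\mc{W}\otimes\Sym^{r-m-1}\mc{U}$. Write $\check d$ for the \v{C}ech coboundary. Since $f_Bs_i=1$ and $T$ is symmetric, we have $\partial\theta^0=P$ and $\partial\theta^m=\check d\theta^{m-1}$ for $m\geq1$. So the connecting map sends $P$ to the class of
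\begin{align*}
(\check d\theta^{r-1})_{i_0\dots i_r}
&=\sum_j(-1)^j(s_{i_0}\wedge\dots\wedge\widehat{s_{i_j}}\wedge\dots\wedge s_{i_r})T\\
&=\big((s_{i_1}-s_{i_0})\wedge\dots\wedge(s_{i_r}-s_{i_{r-1}})\big)T,
\end{align*}
which is $P(\alpha_B)$.

\end{document}
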